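\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ov}[thm]{Overview}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\ot{\otimes}
\def\f{\mathfrak f}
\def\Mat{\mathrm{Mat}}
\def\End{\mathrm{End}}
\def\tr{\mathrm{tr}}
\def\ad{\mathrm{ad}}
\def\diag{\mathrm{diag}}
\def\rev{\mathrm{rev}}
\def\CYBE{\mathrm{CYBE}}
\def\AYBE{\mathrm{AYBE}}
\def\cP{\mathcal P}
\def\cS{\mathcal S}

\begin{document}
\title{Baxterization and the spectrum of Frobenius seaweeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the unimodal spectrum conjecture for Frobenius seaweed Lie
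algebras. The conjecture says that the eigenvalue multiplicities of the
principal element form a unimodal sequence. We give a parabolic
counterexample in $\mathfrak{sl}_{140}$ and an infinite family of
parabolic counterexamples with seven blocks. We then show that, apart
from the four central eigenvalues, the multiplicities can approximate
the graph of any nonnegative continuous function, in each of the types
$A$, $B$, $C$ and $D$. The main tool is a finite-dimensional operation, resembling
Schedler's Baxterization of solutions of the associative Yang-Baxter
equation, whose effect on the spectrum is given by a product formula.
\end{abstract}
\maketitle

\section{Introduction}
Let $\f$ be a finite-dimensional complex Lie algebra. A functional
$F\in\f^*$ is called \emph{Frobenius} if the form
$\omega_F(x,y)=F([x,y])$ is nondegenerate, and $\f$ is called Frobenius
if it has such a functional. The inverse of $\omega_F$ is then a
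skew-symmetric solution $r\in\f\ot\f$ of the classical Yang-Baxter
equation (CYBE),
\begin{equation}
\CYBE(r):=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.
\end{equation}
There is a unique $h\in\f$ with $F([h,x])=F(x)$ for all $x$, the
\emph{principal element}. The eigenvalues of $\ad\,h$, counted with
multiplicity, do not depend on $F$ \cite{O,GG2}. They form the
\emph{spectrum} of $\f$. We write $m_k$ for the multiplicity of $k$;
one always has $m_k=m_{1-k}$.

A large supply of Frobenius Lie algebras is found among the
\emph{seaweeds} of Dergachev and Kirillov \cite{DK}. These are the
intersections of two parabolic subalgebras of $\mathfrak{sl}_n$ whose
sum is $\mathfrak{sl}_n$; Panyushev \cite{Pa} extended the notion to
the other types. The spectrum of a Frobenius seaweed in
$\mathfrak{sl}_n$ is an unbroken string of integers (see \cite{GG2}
and \cite{CHM}), and the other classical types are treated in
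\cite{CCHM}. Coll and his collaborators proposed the following
refinement; see \cite{CMW,CHM,MR}.

\begin{conj}[Unimodal spectrum conjecture]\label{conj}
For every Frobenius seaweed the sequence $(m_k)$ is unimodal.
Equivalently, $m_1\ge m_2\ge m_3\ge\cdots$.
\end{conj}

Mayers and Russoniello \cite{MR} proved this for several families of
maximal parabolic subalgebras. The closest recent work is that of
Giaquinto, Irving, Lauve and Mastnak \cite{GILM}, who study Frobenius
maximal parabolics by means of fence posets and good gradings.

In this paper we show that Conjecture \ref{conj} is false, already for
parabolic subalgebras. Moreover, no restriction on the large-scale
shape of the sequence $m_3,m_4,\dots$ can replace it. This sequence can
have any number of peaks, separated by arbitrarily deep valleys.

Recall the associative Yang-Baxter equation (AYBE) of
Aguiar \cite{Ag} and Polishchuk \cite{P},
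\begin{equation}
\AYBE(\rho):=\rho^{13}\rho^{12}-\rho^{12}\rho^{23}+\rho^{23}\rho^{13}=0 .
\end{equation}
Schedler \cite{Sch} showed that a classical $r$-matrix which lifts to
a solution of the AYBE has much additional structure; in particular
the lift is essentially its quantization. One step in his proof is the
\emph{Baxterization} of AYBE solutions, which introduces a spectral
parameter $v$ by adding a term $f(v)P$, where $P$ is the permutation
matrix. It works because the three products of permutation matrices
that occur in the AYBE are equal, so the equation for $f(v)P$ reduces
to an equation for $f$.

A similar computation applies with the function $f$ replaced by an operator
solution of the AYBE, the divided difference $\partial$ acting on
polynomials of degree less than $m$. This turns the $r$-matrix $r$ of a
Frobenius parabolic in $\mathfrak{sl}_n$ into the $r$-matrix
\begin{equation}\label{bax}
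\hat r=1\boxtimes r+\partial\boxtimes P
\end{equation}
of a Frobenius parabolic in $\mathfrak{sl}_{mn}$. The associative
equation is needed here: for $n\ge2$ the CYBE for $\partial$ would not
be enough (Lemma \ref{baxl}).

The eigenvalues of $\ad\,h$ are differences of the diagonal entries of
$h$, which we call heights. Each application of \eqref{bax} moves the
bulk of the heights further from the height of the last basis vector.
A second operation adds any desired number of heights next to that of
the last basis vector. The differences between the two groups of
heights then create a new peak in the spectrum.

\begin{rem}
The ingredients have precedents. The passage from an $R$-matrix with
spectral parameter to an operator on functions is due to Shibukawa and
Ueno \cite{SU}. The operator $\partial$ is a form of the generalized
Jordanian $r$-matrix of \cite{GG1,EH}, and its three-term relation is
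the one studied in \cite{FK}. On block sizes, \eqref{bax} undoes a
sequence of Panyushev's reductions \cite{Pa}, and the doubling in
Lemma \ref{dbl} is a known operation on meanders \cite{FC}. What is new
is the use of these operations to prescribe the spectrum. We prove
every statement about them that we need.
\end{rem}

\section{Background}
\begin{ov}
We describe principal elements in terms of $r$-matrices, fix notation
for seaweeds, and record the properties of the divided difference.
\end{ov}

\subsection{Frobenius Lie algebras and $r$-matrices}
The Frobenius functionals on $\f$ form a connected open subset of
$\f^*$, and each of them lies in an open coadjoint orbit. So they form
a single orbit, which is why the spectrum is independent of $F$. We
use the following standard fact.

\begin{prop}[\cite{BD}]\label{bd}
Let $r\in\Lambda^2\f$ be nondegenerate, with inverse form $\omega$.
Then $r$ satisfies the CYBE iff $\omega$ is a Lie algebra $2$-cocycle.
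\end{prop}

\begin{lemma}\label{prin}
An element $h\in\f$ is the principal element of some Frobenius
functional iff there is a nondegenerate solution $r\in\Lambda^2\f$ of
the CYBE with $[h\ot1+1\ot h,r]=r$.
\end{lemma}
\begin{proof}
In terms of $\omega=r^{-1}$, the last condition reads
\begin{equation}\label{wt}
\omega([h,x],y)+\omega(x,[h,y])=\omega(x,y).
\end{equation}
For a cocycle $\omega$, the left side equals $\omega(h,[x,y])$. If
$\omega=\omega_F$ and $h$ is the principal element, this is
$F([h,[x,y]])=F([x,y])$, so \eqref{wt} holds. Conversely, assume
\eqref{wt} and put $F=\omega(h,\cdot)$. Then $\omega=\omega_F$, and
$F([h,x])=\omega(h,x)=F(x)$.
\end{proof}

Equation \eqref{wt} gives the symmetry $m_k=m_{1-k}$. In particular,
if $m_k<m_{k+1}$ for some $k\ge1$, then $m_{-k}>m_k<m_{k+1}$, and the
sequence is not unimodal.

\subsection{Seaweeds}
Let $c=(c_1,\dots,c_j)$ be a composition of $n$. We write $c^\rev$ for
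its reverse, $(c,d)$ for a concatenation, and $2^L$ for $L$ consecutive
parts equal to $2$. Let $\cP(c)$ and $\cP^-(c)$ be the associative
algebras of block upper and block lower triangular matrices with block
sizes $c_1,\dots,c_j$. For two compositions $c,d$ of $n$, put
\[
\cS(c\,|\,d)=\cP(c)\cap\cP^-(d).
\]
This algebra contains the diagonal matrices. For $i>j$ it contains
$e_{ij}$ iff $i$ and $j$ lie in one block of $c$, and for $i<j$ iff
they lie in one block of $d$. Note that $\cS(c\,|\,n)=\cP(c)$.

For a unital subalgebra $A\subset\Mat_n$, let $\bar A$ be the Lie
algebra $A/\C1\cong A\cap\mathfrak{sl}_n$. The seaweeds of type $A$ are
the Lie algebras $\overline{\cS(c\,|\,d)}$, and the parabolics are the
$\overline{\cP(c)}$.

\begin{defe}
A \emph{height function} for $A=\cS(c\,|\,d)$ is an integer matrix
$h=\diag(h_1,\dots,h_n)$ whose image in $\bar A$ is the principal
element of a Frobenius functional. Given $h$, we put
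\begin{equation}
B(t)=\sum_i t^{h_i},\qquad
\chi(t)=\sum_k m_kt^k=-1+\sum_{e_{ij}\in A}t^{h_i-h_j}.
\end{equation}
\end{defe}

\begin{ntn}
Throughout, $z=1+t$, $[m]=1+t+\dots+t^{m-1}$, and
$|B|^2=B(t)B(t^{-1})$. Thus $|B|^2$ is the character of $\ad\,h$ on
$\Mat_n$. We also put
\begin{equation}
J_m=\sum_{k=1}^{m-1}(m-k)(t^k+t^{1-k}).
\end{equation}
The coefficient of $t^k$ in $G$ is denoted $\langle G\rangle_k$.
\end{ntn}

\subsection{The AYBE and the divided difference}
Let $\AYBE'(\rho)=\rho^{12}\rho^{13}-\rho^{23}\rho^{12}+\rho^{13}\rho^{23}$.
Then
\begin{equation}\label{diff}
\CYBE(\rho)=\AYBE'(\rho)-\AYBE(\rho).
\end{equation}
If $\rho^{21}=-\rho$, then exchanging the first and third tensor
factors carries $\AYBE(\rho)$ to $\AYBE'(\rho)$. So for skew-symmetric
$\rho$ the two expressions vanish together.

Fix $m\ge2$, and let $U$ have basis $1,v,\dots,v^{m-1}$. Let $E_{ij}$,
$0\le i,j<m$, be the matrix units of $\End(U)$, and let
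$\mathfrak a\subset\End(U)$ be the space of matrices whose last row is
zero. We view $U\ot U$ as a space of polynomials in $v_1,v_2$. Let $s$
exchange the two variables, and set
\[
\partial=\frac{1}{v_1-v_2}(1-s),\qquad \eta=\diag(m-1,\dots,1,0).
\]

\begin{lemma}\label{dd}
The operator $\partial$ is a nondegenerate element of
$\Lambda^2\mathfrak a$. It satisfies the AYBE, and
$[\eta\ot1+1\ot\eta,\partial]=\partial$. The character of $\ad\,\eta$
on $\mathfrak a$ is $J_m$.
\end{lemma}
\begin{proof}
For $a>b$ we have
$\partial(v^a\ot v^b)=\sum_{i=b}^{a-1}v^i\ot v^{a+b-1-i}$, and
$s\partial s=-\partial$. Writing $x\wedge y=x\ot y-y\ot x$, we obtain
\begin{equation}\label{ddf}
\partial=\sum_{k=1}^{m-1}\ \sum_{0\le b\le i\le m-1-k}
E_{i,i+k}\wedge E_{b+k-1,b}.
\end{equation}
For fixed $k$, the $m-k$ elements $E_{i,i+k}$ have weight $k$, the
$m-k$ elements $E_{b+k-1,b}$ have weight $1-k$, and the matrix of
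coefficients in \eqref{ddf} is unitriangular. As $k$ varies, these
elements run through a basis of $\mathfrak a$. This proves everything
except the AYBE.

For the AYBE put $x=v_1-v_2$, $y=v_2-v_3$ and $w=x+y$. Then
\begin{align*}
\partial^{12}\partial^{23}&=\tfrac1{xy}(1-s_{23})-\tfrac1{xw}s_{12}(1-s_{23}),\\
\partial^{23}\partial^{13}&=\tfrac1{yw}(1-s_{13})-\tfrac1{xy}s_{23}(1-s_{13}),\\
\partial^{13}\partial^{12}&=\tfrac1{xw}(1-s_{12})+\tfrac1{yw}s_{13}(1-s_{12}).
\end{align*}
Since $s_{12}s_{23}=s_{23}s_{13}=s_{13}s_{12}$ and
$\frac1{xy}=\frac1{yw}+\frac1{xw}$, the first line is the sum of the
other two.
\end{proof}

\section{Statement of the main theorem}
\begin{ov}
The theorem gives (1) explicit counterexamples, (2) Frobenius seaweeds
whose spectrum has a prescribed shape, in all classical types, and (3)
the formulas from which the first two parts follow.
\end{ov}

\begin{defe}
A \emph{pointed composition} of $n$ is a composition $c=(c',1)$ with
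last part $1$, together with a height function for $\cP(c)$ such that
$h_n=0$ and all $h_i\ge0$. We write $B_c$ and $\chi_c$ for its two
polynomials. The composition $(1)$ is pointed, with $B=1$ and
$\chi=0$.
\end{defe}

\begin{thm}\label{mt}
\textup{(1a)} The parabolic subalgebra of $\mathfrak{sl}_{140}$ with
block sizes
\[
(2^{17},\,36,\,30,\,5,\,2^{17},\,1)
\]
is Frobenius, and its multiplicities $m_1,\dots,m_{11}$ are
\[
1521,\ 894,\ 602,\ 603,\ 566,\ 466,\ 347,\ 244,\ 154,\ 74,\ 18 .
\]
Since $m_3<m_4$, Conjecture \ref{conj} is false.

\textup{(1b)} Let $\ell\ge55$ and $m=6\ell$. The parabolic with the
seven block sizes
\[
\bigl(\ell^2(\ell-1),\ \ell(\ell-1),\ \ell-1,\ m^2,\ m(m-1),\ m-1,\ \ell^3\bigr)
\]
is Frobenius, and $m_{3\ell-1}<m_{3\ell}$.

\textup{(2a)} Let $f:[0,1]\to[0,\infty)$ be continuous and let
$\epsilon>0$. For every sufficiently large $K$ there are a Frobenius
parabolic of type $A$ and a constant $C>0$ such that
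\begin{equation}\label{univ}
\Bigl|\frac{m_k}{C}-f\Bigl(\frac kK\Bigr)\Bigr|<\epsilon
\qquad\text{for all }3\le k\le K .
\end{equation}

\textup{(2b)} Let $\chi$ be the spectrum of the parabolic in
\textup{(1a)}, or of one constructed in \textup{(2a)}. In each of the
types $B$, $C$ and $D$ there is a Frobenius seaweed with spectrum
$\chi+1+t$.

\textup{(3)} Let $c=(c',1)$ be a pointed composition of $n$.
\begin{itemize}
\item[(a)] For $m\ge2$, the composition $((m-1)n,\,c)$ is pointed, with
\begin{equation}\label{fa}
B=[m]\,B_c,\qquad \chi=\chi_c+J_m\,|B_c|^2 .
\end{equation}
\item[(b)] For $L\ge0$, the composition $(2^L,n,c',2^L,1)$ is pointed,
with
\begin{equation}\label{fb}
B=z\,(B_c+Lz),\qquad \chi=\chi_c+2Lz+z\,|B_c+Lz|^2 .
\end{equation}
\item[(c)] If $e=(e',1)$ is a pointed composition of $p$, then the
parabolic with block sizes $(e',n,c',p)$ is Frobenius, with
\begin{equation}\label{fc}
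\chi=\chi_c+\chi_e+z\,|B_c+B_e-1|^2 .
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
The extra peaks can carry a fixed proportion of the spectrum. Apply
(3a) with $m=2$ to the composition $(1)$ a total of $N$ times, and then
apply (3b) with $L=2^{N-1}$. The result is
\[
\chi=z\sum_{j=0}^{N}|z|^{2j}+2Lz+L^2t^{-1}z^3+L\,(t^{-1}+t^{-N})\,z^{N+2}.
\]
At $t=1$ the four terms are $4^N$ times $\frac83$, $0$, $2$ and $4$, up
to an error $o(4^N)$. By the law of large numbers for the binomial
distribution, the eigenvalues divided by $N$ converge in distribution to
$\frac3{13}\delta_{-1/2}+\frac7{13}\delta_0+\frac3{13}\delta_{1/2}$.
\end{rem}

\begin{rem}
We do not claim that $140$ is the least possible size, or that seven is
the least possible number of blocks. The theorem says nothing about
maximal parabolics, the case considered in \cite{GILM}.
\end{rem}

\section{Proof of the main theorem}
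\begin{ov}
We begin with part (3). Formula \eqref{fa} comes from Baxterization,
and \eqref{fb} and \eqref{fc} come from gluing seaweeds and then
doubling the result. Parts (2) and (1) are then deduced, in that order.
\end{ov}

\subsection{Proof of Theorem \ref{mt}, part (3a): Baxterization}
\begin{ov}
We check that \eqref{bax} solves the CYBE, identify the Lie algebra on
which it is nondegenerate, and read off the spectrum.
\end{ov}

For $\rho\in\End(U)^{\ot j}$ and $r\in\Mat_n^{\ot j}$, let
$\rho\boxtimes r$ denote their tensor product, regarded as an element
of $\End(U\ot\C^n)^{\ot j}$. Let $P=\sum_{i,j}e_{ij}\ot e_{ji}$.

\begin{lemma}\label{baxl}
Let $r\in\Lambda^2\Mat_n$ satisfy the CYBE, and let
$\rho\in\Lambda^2\End(U)$. If $\rho$ satisfies the AYBE, then
$\hat r=1\boxtimes r+\rho\boxtimes P$ satisfies the CYBE. For $n\ge2$
the converse also holds.
\end{lemma}
\begin{proof}
The terms of $\CYBE(\hat r)$ that are quadratic in $r$ add up to
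$1\boxtimes\CYBE(r)=0$. Using $r^{23}=-r^{32}$, the terms linear in $r$
add up to
\[
\rho^{12}\boxtimes[P^{12},r^{13}+r^{23}]
+\rho^{23}\boxtimes[r^{12}+r^{13},P^{23}]
+\rho^{13}\boxtimes[r^{12}+r^{32},P^{13}].
\]
Each bracket is zero, because conjugation by the permutation in it
exchanges the two summands. Finally,
\[
P^{13}P^{12}=P^{12}P^{23}=P^{23}P^{13},\qquad
P^{12}P^{13}=P^{23}P^{12}=P^{13}P^{23},
\]
so \eqref{diff} gives
\[
\CYBE(\hat r)=\AYBE'(\rho)\boxtimes P^{12}P^{13}
-\AYBE(\rho)\boxtimes P^{13}P^{12}.
\]
This vanishes if $\AYBE(\rho)=0$. For $n\ge2$ the two $3$-cycles are
linearly independent on $(\C^n)^{\ot3}$, which gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (3a)]
Let $h$ be the height function of $c$, and put
$\f=\cP(c)\cap\mathfrak{sl}_n$. By Lemma \ref{prin} there is a
nondegenerate solution $r\in\Lambda^2\f$ of the CYBE with
$[h\ot1+1\ot h,r]=r$. By Lemmas \ref{dd} and \ref{baxl}, the tensor
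$\hat r=1\boxtimes r+\partial\boxtimes P$ satisfies the CYBE.

Order the basis $v^i\ot e_j$ of $U\ot\C^n$ lexicographically. Then
$\mathfrak a\ot\Mat_n$ consists of the matrices whose last $n$ rows
vanish, so
\[
\cP((m-1)n,c)=(1\ot\cP(c))\oplus(\mathfrak a\ot\Mat_n).
\]
The subspace
\[
\hat\f=(1\ot\f)\oplus(\mathfrak a\ot\Mat_n)
\]
is the kernel of the trace of the lower right $n\times n$ block. It is
therefore a Lie subalgebra complementary to the scalars, and
$\hat\f\cong\overline{\cP((m-1)n,c)}$. The tensor $1\boxtimes r$ is
nondegenerate on the first summand of $\hat\f$. The tensor
$\partial\boxtimes P$ is nondegenerate on the second, being a tensor
product of nondegenerate tensors. So $\hat r$ is a nondegenerate
element of $\Lambda^2\hat\f$.

Put $\hat h=\eta\ot1+1\ot h$. Since $P$ commutes with $h\ot1+1\ot h$,
both terms of $\hat r$ have weight $1$ for $\hat h$. By Lemma
\ref{prin}, $\hat h$ is a height function. Its entries are nonnegative,
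the last one is $0$, and their generating function is $[m]B_c$. The
characters of $\ad\,\hat h$ on the two summands of $\hat\f$ are
$\chi_c$ and $J_m|B_c|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, parts (3b) and (3c): gluing and
doubling}
\begin{ov}
Gluing two seaweeds along one basis vector combines their sets of
heights, but the result is usually not parabolic. Doubling extends the
case $m=2$ of Baxterization to all seaweeds, and always produces a
parabolic.
\end{ov}

\begin{lemma}\label{glue}
Let $S=\cS(c',1\,|\,d)\subset\Mat_n$ and
$\tilde S=\cS(\tilde c\,|\,1,\tilde d)\subset\Mat_p$ have height
functions $h$ and $\tilde h$ with $h_n=\tilde h_1=0$. Then
$G=\cS(c',\tilde c\,|\,d,\tilde d)\subset\Mat_{n+p-1}$ has the height
function $\diag(h_1,\dots,h_n,\tilde h_2,\dots,\tilde h_p)$, and
\[
B_G=B_S+B_{\tilde S}-1,\qquad \chi_G=\chi_S+\chi_{\tilde S}.
\]
\end{lemma}
\begin{proof}
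The algebra $G$ is spanned by the matrix units of $S$, placed on the
indices $I=\{1,\dots,n\}$, and those of $\tilde S$, placed on
$\tilde I=\{n,\dots,n+p-1\}$. Row $n$ of any element of $G$ vanishes
off the diagonal. Hence taking the $I\times I$ and
$\tilde I\times\tilde I$ submatrices is an algebra homomorphism. It
identifies $G$ with the set of pairs $(x,\tilde x)\in S\times\tilde S$
such that $x_{nn}=\tilde x_{11}$. Dividing by scalars gives
$\bar G\cong\bar S\oplus\bar{\tilde S}$. The sum of two Frobenius
functionals is Frobenius on the direct sum, and its principal element
is the sum of the two principal elements.
\end{proof}

\begin{lemma}\label{dbl}
Let $S=\cS(c\,|\,d)\subset\Mat_n$ have a height function $h$. Then
$\cP(d^\rev,c)\subset\Mat_{2n}$ has the height function
$\diag(h_n+1,\dots,h_1+1,h_1,\dots,h_n)$, with
\[
B=z\,B_S,\qquad \chi=\chi_S+z\,|B_S|^2 .
\]
\end{lemma}
\begin{proof}
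Reversing the first $n$ basis vectors identifies $\cP(d^\rev,c)$ with
the algebra $D$ of matrices
\[
(X,Y,Z)=\begin{pmatrix}X&Y\\0&Z\end{pmatrix},\qquad
X\in\cP^-(d),\quad Y\in\Mat_n,\quad Z\in\cP(c).
\]
Let $F$ be a Frobenius functional on $\bar S$ with principal element
$h$. Regard it as a functional on $S$, and extend it by zero on the
matrix units outside $S$. Then $F(e_{ij})=0$ unless $h_i-h_j=1$. Put
\[
\hat F(X,Y,Z)=\tr\,Y+F(Z),\qquad \hat h=(h+1,0,h).
\]
We have $\hat F(1)=0$, and $\hat F([\hat h,x])=\hat F(x)$ for all
$x\in D$.

Suppose that $x=(X,Y,Z)$ lies in the radical of $\omega_{\hat F}$. For
every $Y'$,
\begin{equation}\label{pair}
\omega_{\hat F}\bigl(x,(0,Y',0)\bigr)=\tr\bigl((X-Z)Y'\bigr),
\end{equation}
so $X=Z$, and this matrix lies in $S$. Pairing $x$ with $(X',0,X')$ for
$X'\in S$ gives $F([X,X'])=0$, so $X$ is a scalar. After subtracting it
we have $x=(0,Y,0)$. By \eqref{pair} with the roles of the two
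arguments exchanged, $Y$ is orthogonal under the trace form to
$\cP^-(d)+\cP(c)=\Mat_n$. So $Y=0$. Thus $\hat F$ is Frobenius on
$\bar D$, with principal element $\hat h$.

The exact sequence
\[
0\to S\to\cP^-(d)\oplus\cP(c)\to\Mat_n\to0
\]
shows that the two diagonal blocks, taken modulo scalars, contribute
$\chi_S+|B_S|^2$ to the spectrum. The block $Y$ contributes
$t\,|B_S|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (3b)]
The seaweed $T=\cS(2,1\,|\,1,2)$ is spanned by the diagonal matrices,
$e_{21}$ and $e_{23}$. The Lie algebra $\bar T$ is the direct sum of
the two-dimensional nonabelian algebras spanned by $e_{11},e_{21}$ and
by $e_{33},e_{23}$. The functional $e_{21}^*+e_{23}^*$ is Frobenius,
with height function $\diag(0,1,0)$. So $B_T=1+z$ and $\chi_T=2z$.

Start from $\cP(c)=\cS(c',1\,|\,n)$ and apply Lemma \ref{glue} $L$
times with $\tilde S=T$. This is possible because after each step the
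first composition again ends in $1$ and the last height is again $0$.
We obtain $\cS(c',2^L,1\,|\,n,2^L)$, with $B=B_c+Lz$ and
$\chi=\chi_c+2Lz$. Lemma \ref{dbl} now gives the composition
$(2^L,n,c',2^L,1)$ and the formulas \eqref{fb}. All heights are
nonnegative and the last one is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (3c)]
Reversing the basis of $\C^p$ turns $\cP(e)$ into
$\cS(p\,|\,1,e'^{\,\rev})$, whose first height is $0$. Gluing this to
$\cP(c)$ by Lemma \ref{glue} gives $\cS(c',p\,|\,n,e'^{\,\rev})$, with
$B=B_c+B_e-1$ and $\chi=\chi_c+\chi_e$. Now apply Lemma \ref{dbl}.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, parts (2a) and (2b): prescribing
the shape}
\begin{ov}
For large $L$, the multiplicities given by \eqref{fb} are nearly
proportional to the coefficients of $z^2B_c$. We show that $B_c$ can be
an almost arbitrary nonnegative combination of powers of $z$, and then
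approximate $f$ by such combinations.
\end{ov}

Since $z(t^{-1})=t^{-1}z$, the spectrum in \eqref{fb} expands as
\begin{equation}\label{expand}
\chi=\bigl(\chi_c+z|B_c|^2\bigr)
+L\bigl(2z+t^{-1}z^2B_c(t)+z^2B_c(t^{-1})\bigr)+L^2t^{-1}z^3 .
\end{equation}
The heights of $c$ are nonnegative, so the terms $2z$,
$z^2B_c(t^{-1})$ and $t^{-1}z^3$ have degree at most $2$. Therefore
\begin{equation}\label{lin}
m_k=\bigl\langle\chi_c+z|B_c|^2\bigr\rangle_k
+L\,\bigl\langle z^2B_c\bigr\rangle_{k+1}\qquad(k\ge3).
\end{equation}

\begin{lemma}\label{horner}
For any $M\ge4$ and any integers $a_4,\dots,a_M\ge0$, there is a
pointed composition $c$ with
\[
z^2B_c=z^{M-1}+\sum_{i=4}^Ma_iz^i .
\]
\end{lemma}
\begin{proof}
Part (3b) replaces $z^2B$ by $z\cdot z^2B+Lz^4$. Start from the
composition $(1)$, for which $z^2B=z^2$, and apply it $M-3$ times, with
$L=a_M,a_{M-1},\dots,a_4$ in this order.
\end{proof}

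\begin{proof}[Proof of Theorem \ref{mt}, part (2a)]
Extend $f$ by the constant $f(1)$ on $[1,\infty)$, so that it is
bounded and uniformly continuous. For $k\ge3$ put
\[
p_k(i)=2^{-i-1}\binom{i}{k+1}.
\]
This is the probability that a fair coin shows heads for the $(k+2)$nd
time on toss number $i+1$. So $p_k$ is a probability distribution on
the integers $i\ge4$, with mean $2k+3$ and variance $2k+4$. For
$k\le K$, the random variable $i/2K$ has mean $k/K+O(1/K)$ and variance
$O(1/K)$, uniformly in $k$. By Chebyshev's inequality, for all
sufficiently large $K$ we have
\begin{equation}\label{cheb}
\Bigl|\sum_{i=4}^{4K}p_k(i)\,f\Bigl(\frac i{2K}\Bigr)
-f\Bigl(\frac kK\Bigr)\Bigr|<\frac\epsilon3\qquad(3\le k\le K).
\end{equation}

Fix such a $K$. For $Q>0$, apply Lemma \ref{horner} with $M=4K$ and
$a_i=\lfloor Q\,2^{-i-1}f(i/2K)\rfloor$. As $Q\to\infty$, the number
$Q^{-1}\langle z^2B_c\rangle_{k+1}$ tends to the sum in \eqref{cheb}.
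Fix $Q$ so large that the two differ by less than $\epsilon/3$ for all
$3\le k\le K$. This also fixes $c$.

Finally, apply (3b) to $c$ once more. By \eqref{lin}, for large $L\ge1$
the numbers $m_k/(LQ)$ and $Q^{-1}\langle z^2B_c\rangle_{k+1}$ differ
by less than $\epsilon/3$ for all $3\le k\le K$. So \eqref{univ} holds
with $C=LQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (2b)]
The parabolics in question are $\overline{\cP(c)}$ for compositions $c$
of some $N$ whose first part is $2$ and whose last part is $1$. Minus
the transpose, followed by reversal of the basis, is a Lie algebra
isomorphism $\cP(c)\cong\cP(c^\rev)$. We keep $c$ in types $B$ and $C$,
and replace it by $c^\rev$ in type $D$.

Let $\mathfrak g$ have type $B_N$, $C_N$ or $D_N$, with simple roots
$\alpha_1,\dots,\alpha_N$ numbered so that the first $N-1$ belong to a
Levi subalgebra $\mathfrak{gl}_N$. A standard seaweed in $\mathfrak g$
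is given by two sets $\Pi_+,\Pi_-$ of simple roots. It is spanned by
the Cartan subalgebra, the positive root spaces generated by $\Pi_+$,
and the negative root spaces generated by $\Pi_-$. Take
\[
\Pi_+=\{\alpha_1,\dots,\alpha_{N-1}\},\qquad
\Pi_-=\{\alpha_i: i,\ i+1\text{ lie in one block of }c\}\cup\{\alpha_N\}.
\]
The only neighbor of $\alpha_N$ in the Dynkin diagram is $\alpha_{N-1}$
in types $B$ and $C$, and $\alpha_{N-2}$ in type $D$. By our choice of
the last part of $c$, this neighbor is not in $\Pi_-$. Hence the
seaweed is $\mathfrak s=\cP(c)\oplus\C x$, where $x$ is a root vector
for $-\alpha_N$.

No other root of $\mathfrak s$ involves $\alpha_N$, so $\C x$ is an
ideal. Thus $\cP(c)$ acts on $x$ by a Lie algebra character $\psi$, and
$\psi(1)\ne0$. It follows that $\mathfrak s$ is the direct sum of
$\ker\psi\cong\overline{\cP(c)}$ and the two-dimensional nonabelian
algebra spanned by $1$ and $x$. The latter is Frobenius with spectrum
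$1+t$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, parts (1a) and (1b): the explicit
examples}
\begin{ov}
Both examples start from two Baxterizations of the composition $(1)$.
\end{ov}

Applying (3a) twice shows that $c=(m(m-1),m-1,1)$ is pointed, with
\begin{equation}\label{two}
B_c=[m]^2,\qquad \chi_c=J_m\bigl(1+|[m]|^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mt}, part (1a)]
Take $m=6$, so that $c=(30,5,1)$, and apply (3b) with $L=17$. This
gives the stated composition. The coefficients of $B_c$ are
$1,2,3,4,5,6,5,4,3,2,1$. Those of $|B_c|^2$ in degrees $0,\dots,10$ are
$146$, $140$, $125$, $104$, $80$, $56$, $35$, $20$, $10$, $4$, $1$. The
terms of \eqref{expand} have the following coefficients.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|rrrrrrrrrrr}
k&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\chi_c&130&119&101&79&56&35&20&10&4&1&0\\
z|B_c|^2&286&265&229&184&136&91&55&30&14&5&1\\
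\text{factor of }L&14&13&16&20&22&20&16&12&8&4&1\\
\text{factor of }L^2&3&1&0&0&0&0&0&0&0&0&0\\ \hline
m_k\ (L=17)&1521&894&602&603&566&466&347&244&154&74&18
\end{array}
\]
In particular $m_3=330+16L=602$ and $m_4=263+20L=603$. As a check,
twice the sum of the last row is $10978$, which is the dimension of the
parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (1b)]
Let $c$ be as in \eqref{two} with $m=6\ell$. By three applications of
(3a), the composition $e=(\ell^2(\ell-1),\ell(\ell-1),\ell-1,1)$ is
pointed, with $B_e=[\ell]^3$. Part (3c) shows that the stated parabolic
is Frobenius.

Put $E=B_e-1=\sum_{j=1}^{3\ell-3}E_jt^j$, so that $E(1)=\ell^3-1$. In
\eqref{fc}, the terms $\chi_e$, $z|E|^2$ and $zE(t)B_c(t^{-1})$ have
degree at most $3\ell-2$. Hence, for $k\ge3\ell-1$,
\begin{equation}\label{seven}
m_k=\bigl\langle\chi_c+z|B_c|^2\bigr\rangle_k
+\sum_jE_j\bigl(\langle B_c\rangle_{k+j}+\langle B_c\rangle_{k+j-1}\bigr).
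\end{equation}
We compare $k=3\ell-1$ with $k=3\ell$. All indices in the sum lie
between $0$ and $6\ell-3<m$, and in this range
$\langle B_c\rangle_i=i+1$. So the sum increases by $2(\ell^3-1)$.

Consecutive coefficients of $J_m$ differ by at most $1$, and the same
is true of $B_c$. The polynomials $1+|[m]|^2$ and $zB_c(t^{-1})$ have
nonnegative coefficients, with sums $m^2+1$ and $2m^2$. So the first
term of \eqref{seven} changes by at most $3m^2+1=108\ell^2+1$.
Therefore
\[
m_{3\ell}-m_{3\ell-1}\ge2\ell^3-108\ell^2-3,
\]
which is positive for $\ell\ge55$.
\end{proof}

All parts of Theorem \ref{mt} are now proved.

\end{document}
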